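\documentclass[a4paper,11pt]{article}
\title{\bf Full exceptional collections on Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lr}{\longrightarrow}

\begin{document}
\maketitle

\begin{abstract}
We prove that any two full exceptional collections on a Hirzebruch surface $\Sigma_k$, $k\ge 3$, are related by mutations and shifts. This completes the proof of the Bondal--Polishchuk conjecture for minimal rational surfaces. We also show that the braid group action is free for these $k$.
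\end{abstract}

\section{Introduction}

The purpose of this paper is to determine all full exceptional collections on Hirzebruch surfaces. We regard exceptional objects as spherical objects of a larger category, and simplify them by spherical twists. The twists to be applied are read off from the extreme weights of an action of $SL_2$.

\vspace{3mm}

Let $D(\Sigma)$ be the bounded derived category of coherent sheaves on a smooth complex projective variety $\Sigma$. A sequence $(E_1,\dots,E_r)$ is an exceptional collection when it satisfies:
\begin{itemize}
\item $\Hom^*(E_i,E_i)=\mathbb{C}$ for all $i$,
\item $\Hom^*(E_j,E_i)=0$ for $i<j$.
\end{itemize}
It is full if it generates $D(\Sigma)$. The braid group $\mathrm{Br}_r$ acts on such collections by mutations. A standard generator replaces adjacent members $(E,E')$ by $(L_EE',E)$, where
$$\Hom^*(E,E')\otimes E\lr E'\lr L_EE'$$
is a distinguished triangle. Bondal and Polishchuk~\cite{BP} conjectured that mutations and shifts act transitively on full exceptional collections. This fails for general triangulated categories~\cite{CHS}. It holds for del Pezzo surfaces~\cite{GR,KO}, in particular for $\PP^2$, $\Sigma_0$ and $\Sigma_1$, where $\Sigma_k=\PP(\oO\oplus\oO(k))\to\PP^1$. The closest earlier result is that of Ishii, Okawa and Uehara~\cite{IOU}, who settled $\Sigma_2$. They use twists along sheaves on the $(-2)$-curve to reduce to vector bundles, which had been studied by Kuleshov~\cite{Ku}. For a numerical version of the conjecture on surfaces, see~\cite{Kr}.

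For $k\ge3$ the anticanonical divisor is not nef, and the negative section $C$ provides no such twist. Moreover exceptional objects can be far from sheaves. If $f$ is a fibre and $1\le a\le k-2$, then $L_{\oO}\oO(C+af)$ has two cohomology sheaves of positive rank. We prove the conjecture in all these remaining cases.

\begin{thm}\label{main}
For $k\ge3$, the group $\mathrm{Br}_4$ acts freely and transitively on the set of full exceptional collections in $D(\Sigma_k)$, taken up to isomorphism and shifts of the members.
\end{thm}

The translation of mutations into twists on a local Calabi--Yau category is due to Seidel--Thomas~\cite{ST} and Bridgeland~\cite{Br}. The strategy of lowering an invariant of a spherical object by twists follows Ishii--Uehara~\cite{IU}. Our invariant is the width of the interval of $SL_2$-weights in a fibre. We show that four twists suffice for the reduction and that they generate a free group. Theorem~\ref{main} then follows from Artin's characterization of braid automorphisms. We do not address the separate question of whether every exceptional collection extends to a full one.

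\subsection*{Notations and conventions}
\begin{itemize}
\item We work over $\mathbb{C}$ and fix $k\ge3$.
\item $G=SL_2$ acts on $\PP^1$ and on each $\oO(i)$. We write $S^m$ for its irreducible representation of highest weight $m$, and put $\omega=\oO(-2)$.
\item $\Hom^*$ is the sum of the $\Hom$ spaces in all cohomological degrees, and $H(K)$ is the total cohomology of a complex $K$.
\end{itemize}

\section{Twists on a trivial extension}

Choose integers $p,q$ with $p+q=k-2$, and put
$$V_0=\oO(p)\oplus\oO(-q-2),\qquad V_1=\oO(q)\oplus\oO(-p-2).$$
There is an evident perfect pairing $V_0\otimes V_1\to\omega$, which vanishes on $\oO(p)\otimes\oO(q)$. Consider the $\oO_{\PP^1}$-linear category with objects $P_d$, $d\in\mathbb{Z}$, and
$$\sHom(P_d,P_d)=\oO,\quad \sHom(P_d,P_{d+1})=V_{d\bmod 2},\quad \sHom(P_d,P_{d+2})=\omega .$$
All other morphism sheaves are zero, and composition is given by the pairing. We also write $P_d$ for the representable module. Let $\cC$ be the triangulated subcategory of the derived category of modules generated by the objects $P_d(i)=\oO(i)\otimes P_d$. By the perfect pairing and Serre duality on $\PP^1$, the category $\cC$ has a Serre functor $\nu$, with
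$$\nu P_d(i)=P_{d+2}(i)[1].$$

\begin{rmk}\label{sym}\rm
Changing $(p,q)$ amounts to twisting the odd $P_d$ by a line bundle, so $\cC$ depends only on $k$. We keep $p,q$ variable in order to have two symmetries, both of which interchange $p$ and $q$. One is the shift $P_d\mapsto P_{d+1}$. The other is the contravariant duality with $P_d(i)\mapsto P_{-d}(-i)$.
\end{rmk}

Let $\wW\subset\cC$ be generated by all $P_0(i)$ and $P_1(i)$. Taking $(p,q)=(k,-2)$, the relative tilting bundle $\oO\oplus\oO(C+kf)$ gives $\wW\cong D(\Sigma_k)$. Under this equivalence
$$(Q_1,Q_2,Q_3,Q_4)=(P_0,\ P_0(1),\ P_1,\ P_1(1))$$
is a full strong exceptional collection of line bundles. For $X,X'\in\wW$ we have
\begin{equation}\label{window}
\Hom^*(X,\nu^sX')=0\ \ (s\ne0,1),\qquad \Hom^*(X,\nu X')\cong\Hom^*(X',X)^{\vee}.
\end{equation}

\begin{defi}
Put $\Hom^\bullet(X,X')=\bigoplus_s\Hom^*(\nu^sX,X')$. An object $E\in\cC$ is spherical if $\dim\Hom^\bullet(E,E)=2$. For such $E$ we define $T_EX$ by the triangle
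\begin{equation}\label{twist}
\bigoplus_s\Hom^*(\nu^sE,X)\otimes\nu^sE\lr X\lr T_EX .
\end{equation}
\end{defi}

By (\ref{window}), exceptional objects of $\wW$ are spherical. The objects $\nu^sQ_j$ form a tilting family. They identify $\cC$ with the homotopy category of bounded complexes of finitely generated graded projective modules over the trivial extension $B\oplus B^\vee$, where $B=\End(\bigoplus Q_j)$. Thus $T_{Q_j}$ is the twist along a projective module with two-dimensional endomorphism ring over a symmetric algebra. Such a twist is an autoequivalence, and its inverse is given by the dual, coevaluation triangle~\cite{RZ,ST}. We have $T_{Q_j}Q_j\cong\nu^{-1}Q_j[1]$.

Let $F$ be the free group on $x_1,\dots,x_4$. It acts on isomorphism classes of objects of $\cC$, with $x_j$ acting as $T_{Q_j}$. Autoequivalences commute with $\nu$, so $gx_jg^{-1}$ acts as $T_{gQ_j}$ for every $g\in F$.

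The second part of the next proposition is a form of the factorization of twists in~\cite{HS}.

\begin{prop}\label{factor}
\emph{(i)} For an exceptional pair $(E,E')$ in $\wW$, we have $T_EE'\cong L_EE'$.

\emph{(ii)} Let $(E_1,\dots,E_r)$ be an exceptional collection in $\wW$ and $X\in\cC$. Then the isomorphism class of $T_{E_1}\cdots T_{E_r}X$ depends only on $X$ and the subcategory $\langle E_1,\dots,E_r\rangle$.
\end{prop}
\textit{Proof}.
In (i), only the term $s=0$ occurs in (\ref{twist}), by (\ref{window}).

For (ii), we show by induction on $r$ that the object in question is the cone of $\bigoplus_sK_s\to X$, where $K_s\to X$ is the right adjoint projection to $\nu^s\langle E_1,\dots,E_r\rangle$. Take the triangles
$$\bigoplus_sK'_s\lr X\lr X',\qquad \bigoplus_sK''_s\lr X'\lr T_{E_1}X'$$
given by $(E_2,\dots,E_r)$ and by $E_1$. By (\ref{window}), $\Hom^*(\nu^sE_1,K'_t)=0$ for $t\neq s$. Hence the fibre of $X\to T_{E_1}X'$ is a direct sum of objects $K_s$ lying in triangles $K'_s\to K_s\to K''_s$. The map $K_s\to X$ induces an isomorphism on $\Hom^*(\nu^sE_j,-)$. For $j\ge2$ this holds because $\Hom^*(\nu^sE_j,K''_s)=0$, and for $j=1$ it follows from the five lemma. $\quad\square$

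\vspace{3mm}

Write $F=F_0*F_1$ with $F_0=\langle x_1,x_2\rangle$ and $F_1=\langle x_3,x_4\rangle$. Define $y_i\in F_0$, $i\in\mathbb{Z}$, by
$$y_0=x_1,\qquad y_1=x_2,\qquad y_{i-1}y_i=y_iy_{i+1}.$$
Any two consecutive $y_i$ form a basis of $F_0$. The Euler sequence gives $T_{P_0(i)}P_0(i+1)\cong P_0(i-1)[1]$. Therefore $y_i$ acts as $T_{P_0(i)}$, and a shift of $P_0(i)$ lies in the $F_0$-orbit of $Q_1$ or $Q_2$. The same applies to $F_1$ and the $P_1(i)$.

We call an object of $\cC$ equivariant when it is represented by a complex of $G$-equivariant modules, and we fix such a representative. Evaluation and coevaluation maps are $G$-invariant, so $F$ preserves equivariant objects. The following fact is known, see~\cite{Po}.

\begin{lem}\label{lin}
Every exceptional object of $\wW$ is equivariant.
\end{lem}
\textit{Proof}.
Represent the object by a bounded complex $(K,\delta)$ of projective $B$-modules. An element $\xi\in\mathfrak{sl}_2$ acts on $B$ by a derivation. Choose a compatible derivation $D$ of each term of $K$. Then $[\delta,D]$ is a $B$-linear chain map $K\to K[1]$, hence null-homotopic, so we can correct $D$ to commute with $\delta$. The pairs $(\xi,D)$ with $[\delta,D]=0$ thus form a finite dimensional Lie algebra which surjects onto $\mathfrak{sl}_2$. A Levi splitting makes $K$ a complex of equivariant $B$-modules. Now tensor it with $\bigoplus Q_j$ over $B$. $\quad\square$

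\section{Weights of spherical objects}

\subsection*{Fibres of equivariant objects}
Taking the fibre at a point identifies equivariant coherent sheaves on $\PP^1$ with finite dimensional graded vector spaces $W=\bigoplus W_m$ carrying an operator $n$ of weight $-2$. We normalize so that $\oO(i)$ has weight $i$.

\begin{lem}\label{bott}
Let $\mathcal{F}$ be an equivariant sheaf with fibre $W$, and $m\ge0$. The multiplicity spaces of $S^m$ in $H^0(\mathcal{F})$ and $H^1(\mathcal{F})$ are the kernel and the cokernel of
$$n^{m+1}\colon W_m\lr W_{-m-2}.$$
\end{lem}
\textit{Proof}.
These spaces are $\Hom$ and $\Ext^1$ from the fibre of $S^m\otimes\oO$ to $W$, taken in graded $\mathbb{C}[n]$-modules. That fibre is $\mathbb{C}[n]/(n^{m+1})$, generated in weight $m$. $\quad\square$

\vspace{3mm}

The hypercohomology spectral sequence on a curve degenerates, so the lemma applies to complexes through their cohomology sheaves.

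The fibre of $V_0$ has a basis $e_0,f_0$ of weights $p,\,p-k$, and that of $V_1$ has a basis $e_1,f_1$ of weights $q,\,q-k$. Let $\varepsilon$, of weight $-2$, span the fibre of $\omega$. In either order, the product of $e_0$ and $f_1$, or of $e_1$ and $f_0$, is $\varepsilon$, while the product of $e_0$ and $e_1$ is zero. The operator $n$ kills all these elements.

Let $X\in\cC$ be equivariant. Its fibre is quasi-isomorphic to a minimal complex $M$ of projective modules, graded by weights, with a chain endomorphism $n$ of weight $-2$. Minimal means that the differential has no scalar entries. Let $M^0$ and $M^1$ be the total multiplicity spaces in $M$ of the even and of the odd $P_d$. Each of them is a cohomological functor of $X$. In particular $F_0$ does not change $M^1$.

We use two complexes. As with $\Hom^\bullet$, both are summed over all even shifts of the index $d$:
\begin{align*}
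Y&=\Hom^\bullet(P_0,M)=M^0\oplus M^1e_0\oplus M^1f_0\oplus M^0\varepsilon,\\
\eE&=\Hom^\bullet(M,M)=\bigoplus_{\iota=0,1}\Big(\End(M^\iota)\otimes\langle1,\varepsilon\rangle\ \oplus\ \Hom(M^\iota,M^{1-\iota})\otimes\langle e_\iota,f_\iota\rangle\Big).
\end{align*}
They compute the fibres of the corresponding complexes of sheaves on $\PP^1$, and $n$ acts on $\eE$ by the commutator $\ad n$. Taking the coefficient of $\varepsilon$ in a composition identifies $\Hom^\bullet(M,P_0)_m$ with the dual of $Y_{-m-2}$.

If $X$ is spherical, then $G$ acts trivially on $\Hom^\bullet(X,X)$, which is a sum of two invariant lines. By Lemma~\ref{bott},
\begin{equation}\label{key}
(\ad n)^{m+1}\colon\eE_m\lr\eE_{-m-2}\quad\mbox{is a quasi-isomorphism for all }m>0 .
\end{equation}

When $M^\iota\ne0$, let $\alpha_\iota$ be its highest weight and $-\beta_\iota$ its lowest weight. Put
$$\alpha_*=\alpha_1+p,\qquad\beta_*=\beta_1+q .$$

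\begin{defi}
We call $X$ even if $M^0\neq0$ and either $M^1=0$, or $\alpha_0\ge\alpha_*$ and $\beta_0\ge\beta_*$. In this case its width is $w(X)=\alpha_0+\beta_0$. Odd objects and their width are defined by interchanging $0$ with $1$, and $p$ with $q$.
\end{defi}

If $X$ is even and $M^1\ne0$, then
\begin{equation}\label{gap}
w(X)\ge\alpha_1+\beta_1+k-2>\alpha_1+\beta_1 .
\end{equation}
In particular no object is both even and odd.

\begin{prop}\label{parity}
An equivariant spherical object is either even or odd.
\end{prop}
\textit{Proof}.
We may assume that $M^0,M^1\ne0$ and, by symmetry, that $\alpha_0+\beta_0\ge\alpha_1+\beta_1$. Put $m=\max(\alpha_*+\beta_0,\ \alpha_0+\beta_*)$. We must show $m\le\alpha_0+\beta_0$.

Suppose not, so that $m>0$. Then $\eE_m$ is non-zero and consists of terms with coefficients $e_0,e_1$, while $\eE_{-m-2}$ consists of terms with coefficients $f_0,f_1$. By minimality both have zero differential. The terms with coefficients $e_0,e_1,\varepsilon$ form an ideal of $\eE$, which is preserved by $\ad n$. Hence the map (\ref{key}) is zero, a contradiction. $\quad\square$

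\subsection*{The extreme weights of $\eE$}
Let $X$ be an even spherical object of width $w>0$, and abbreviate $\alpha=\alpha_0$, $\beta=\beta_0$. Put
$$U_+=M^0_{\alpha},\qquad U_-=M^0_{-\beta},\qquad R_+=M^1_{\alpha-p},\qquad R_-=M^1_{q-\beta}.$$
The spaces $U_\pm$ are non-zero. The weights of $Y$ lie in $[-\beta-2,\alpha]$, and the two extreme parts are the complexes
$$Y^+=Y_\alpha=[\,U_+\stackrel{a}{\lr}R_+\,],\qquad Y^-=Y_{-\beta-2}=[\,R_-\stackrel{b}{\lr}U_-\,].$$
Here we omit the coefficients, which are $1,e_0$ and $f_0,\varepsilon$ respectively. Define
$$S=\Hom(Y^-,Y^+)/\Hom(R_-,R_+),\qquad S'=\ker\big(\Hom(Y^+,Y^-)\to\Hom(R_+,R_-)\big).$$
Explicitly, with the usual signs of Hom complexes,
\begin{align*}
S&=[\,\Hom(U_-,U_+)\to\Hom(U_-,R_+)\oplus\Hom(R_-,U_+)\,],&\phi&\mapsto(a\phi,\pm\phi b),\\
S'&=[\,\Hom(U_+,R_-)\oplus\Hom(R_+,U_-)\to\Hom(U_+,U_-)\,],&(\eta,\eta')&\mapsto b\eta\pm\eta'a .
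\end{align*}

\begin{prop}\label{top}
\emph{(i)} Suppose $w=2\rho$. Define chain maps $N,\Theta\colon Y^+\to Y^-$ by $Ny=n^{\rho+1}y$ and $\Theta y=n^\rho y\varepsilon$. Then
$$\Phi(\phi)=N\phi\Theta-\Theta\phi N$$
is a quasi-isomorphism $S\to S'$.

\emph{(ii)} Suppose $w$ is odd. Then either $R_-=0$ and $a$ is bijective, or $R_+=0$ and $b$ is bijective. In the first case $w=2\rho+1$ with $\rho\ge1$, and the conclusion of \emph{(i)} holds with $Y^+$ replaced by $Y_{\alpha-1}$.
\end{prop}
\textit{Proof}.
By (\ref{gap}), $\End(M^1)$ contributes neither to $\eE_w$ nor to $\eE_{-w-2}$. Comparing the remaining terms, we see that composition
$$Y_\alpha\otimes\Hom^\bullet(M,P_0)_\beta\lr\eE_w$$
induces an isomorphism $S\cong\eE_w$. Its kernel is $\Hom(R_-,R_+)$ because $e_0e_1=0$. Likewise the action of $\eE$ on $Y_\alpha$ gives $\eE_{-w-2}\cong S'$.

For $y,y'\in Y$ and $\xi\in\Hom^\bullet(M,P_0)$ we have
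\begin{equation}\label{binom}
\big((\ad n)^{m+1}(y\xi)\big)y'=\sum_j(-1)^j\binom{m+1}{j}\,(n^{m+1-j}y)(\xi n^jy').
\end{equation}
The factor $\xi n^jy'$ lies in $\langle1,\varepsilon\rangle$, so it vanishes unless its weight is $0$ or $-2$. Take $m=w$, with $y,y'$ of weight $\alpha$ and $\xi$ of weight $\beta$. If $w=2\rho$, only $j=\rho$ and $j=\rho+1$ contribute, and the two binomial coefficients agree. So the map (\ref{key}) is a non-zero multiple of $\Phi$. This proves (i).

If $w$ is odd, every term vanishes, so $S$ is acyclic by (\ref{key}). Suppose $R_+\ne0$. Every pair $(\psi,0)$ has the form $(a\phi,\pm\phi b)$, so $\psi b=0$ for all $\psi\in\Hom(U_-,R_+)$. Thus $b=0$, and acyclicity forces $R_-=0$ and $a$ bijective. If $R_+=0$, acyclicity says that $b$ is bijective.

Assume the first case. Then $\alpha_*=\alpha$ and $\beta_*\le\beta-1$, so $0\le\alpha_1+\beta_1\le w-2$. Hence $w\ge3$, and $\End(M^1)$ does not contribute to $\eE_{w-1}$ or $\eE_{-w-1}$ either. Therefore $\eE_{w-1}$ is the direct sum of two complexes of the form $S$, built from the pairs $(Y_{\alpha-1},Y_{-\beta-2})$ and $(Y_\alpha,Y_{-\beta-1})$. Similarly $\eE_{-w-1}$ is the direct sum of the corresponding complexes $S'$. If $\xi$ and $y'$ belong to different pairs, then $\xi n^jy'$ has odd weight and vanishes. By (\ref{binom}), the map (\ref{key}) for $m=w-1$ is thus block diagonal. On the first block it is a non-zero multiple of $\Phi$, as before. $\quad\square$

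\subsection*{Reduction of the width}

\begin{thm}\label{orbit}
Every equivariant spherical object of $\cC$ is isomorphic to $\nu^s(gQ_j)[l]$ for some $g\in F$ and integers $j,s,l$.
\end{thm}
\textit{Proof}.
We use induction on $w=w(X)$. By Proposition~\ref{parity} and symmetry we may assume that $X$ is even.

Let $w=0$. Then $M^1=0$ by (\ref{gap}), and $M^0$ has a single weight $i$. The differential of $M$ vanishes for weight reasons, and $n=c\varepsilon$ with $c\in\End(M^0)$. By Lemma~\ref{bott}, $\dim\Hom^\bullet(X,X)$ is twice the dimension of the centralizer of $c$, hence at least $2\dim M^0$. So $\dim M^0=1$, and $X$ is a shift of some $P_d(i)$. This has the required form.

Let $w>0$. The duality of Remark~\ref{sym} interchanges the signs $+$ and $-$, the maps $a$ and $b$, and twists with their inverses. It therefore suffices to treat two cases:
\begin{itemize}
\item[(A)] $R_-=0$;
\item[(B)] $R_+\ne0$ and $R_-\ne0$.
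\end{itemize}
In case (B), $w$ is even by Proposition~\ref{top}. In both cases let $\rho$, $Y^+$, $N$, $\Theta$ be as in that proposition, so that $Y^+=Y_{\alpha-1}$ if $w$ is odd. Put
$$i=\rho-\beta,\qquad T=T_{P_0(i)},\qquad Z=\Hom^\bullet(P_0(i),X).$$

The weights of $H(Y)$ lie in $[i-\rho-2,\,i+\rho]$. By Lemma~\ref{bott}, the highest weight of $Z$ is at most $\rho$, and the multiplicity of $S^\rho$ in $Z$ is
$$z=\dim\ker H(N)+\dim\coker H(N).$$
So the fibre of $Z\otimes\oO(i)$ has weights in $[-\beta,\alpha]$. As a $G$-module, $Z$ is the same for all $T^mX$. By (\ref{twist}), the space $M^0$ of every $T^mX$ has weights in $[-\beta,\alpha]$, and $M^1$ does not change. Together with (\ref{gap}), this gives $w(T^mX)\le w$. It suffices to find $m$ with $w(T^mX)<w$.

Suppose there is none. Then all $T^mX$ are even, with the same $\alpha$, $\beta$ and $R_\pm$. Write $u_\pm=\dim U_\pm$. We claim
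\begin{align}
u_-(TX)&=u_-+z-2\rk\big(\ker H(N)\stackrel{\Theta}{\lr}U_-\big),\label{up}\\
u_-(T^{-1}X)&=u_-+z-2\rk\big(U_-\lr\coker H(N)\big).\label{down}
\end{align}
To see this, apply the functor $M^0_{-\beta}$ to (\ref{twist}). The first term gives the lowest weight vectors of the copies of $S^\rho$ in $Z$. On cohomology sheaves, evaluation kills the part of $Z$ coming from $H^1$. A copy of $S^\rho$ in $H^0$ is given by a class $y\in\ker H(N)$, and its lowest vector goes to the image of $n^\rho y$ in $M^0$, which is $\Theta y$. This proves (\ref{up}). The same argument for $\Hom^\bullet(X,P_0(i))$ shows that the transpose of coevaluation has the same image in $U_-^\vee$ as $(\coker H(N))^\vee$. This proves (\ref{down}).

\vspace{2mm}
\textit{Case} (A). Here $Y^-=U_-$. Put $U'=H(Y^+)$ and $u'=\dim U'$. By Proposition~\ref{top}, the maps $N,\Theta\colon U'\to U_-$ give a bijection
$$\Phi\colon\Hom(U_-,U')\lr\Hom(U',U_-),\qquad\phi\mapsto N\phi\Theta-\Theta\phi N .$$
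Since $\Phi$ is injective and $U_-\ne0$, we have $\ker N\cap\ker\Theta=0$. Then (\ref{up}) and (\ref{down}) read
$$u_-(TX)=2u_--u',\qquad u_-(T^{-1}X)=u'.$$
Moreover $u'\ne u_-$. Indeed, suppose they are equal. If $\Theta$ is bijective, then $\Phi(\Theta^{-1})=0$. Otherwise $\Phi$ kills the non-zero space $\Hom(\coker\Theta,\ker\Theta)$.

The same reasoning applies to each $T^mX$. Hence the numbers $u_-(T^mX)$, $m\in\mathbb{Z}$, form a non-constant arithmetic progression of positive integers, which is absurd.

\vspace{2mm}
\textit{Case} (B). Replacing $X$ by some $T^mX$, we may assume that $\min(u_+,u_-)$ is as small as possible. The map $\Theta$ has a single component $\theta\colon U_+\to U_-$. The map $N$ has no component $R_+\to R_-$, since multiplication cannot turn $e_0$ into $f_0$. Let
$$\sigma\colon R_+\to U_-,\qquad\tau\colon U_+\to R_-$$
be the indicated components of $N$. As $N$ is a chain map, $\sigma a=b\tau$. On the second term of $S$ we have
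$$\Phi(\psi,\psi')=\sigma\psi\theta-\theta\psi'\tau .$$

For any $\phi\in\Hom(U_-,U_+)$, the element $\Phi(a\phi,0)=b\tau\phi\theta$ is a boundary in $S'$. Hence $(a\phi,0)$ is a boundary in $S$, which implies $a\phi b=0$. Thus $a=0$ or $b=0$, and by duality we may assume $b=0$. Put $K=\ker a$. Now $\Phi$ induces an injection
$$\Hom(U_-,\coker a)\oplus\Hom(R_-,U_+)\lr\Hom(K,U_-).$$
Injectivity on the second summand shows that $\theta$ is injective and $\tau(K)=R_-$.

Suppose $\coker a\ne0$. Injectivity on the first summand gives $\theta(K)=U_-$, so $\theta$ is bijective. For a non-zero $\chi\colon R_-\to\coker a$, the pair $(\chi\tau\theta^{-1},\ \theta^{-1}\sigma\chi)$ is then a non-zero element of the kernel, which is impossible. Hence $a$ is surjective.

We now have $H(Y^+)=K$ and $H(Y^-)=R_-\oplus U_-$. Since $\tau(K)=R_-$, the space $U_-$ surjects onto $\coker H(N)$. By (\ref{down}),
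$$u_-(T^{-1}X)=\dim K-\dim R_-<u_+\le u_- .$$
This contradicts the choice of $X$. $\quad\square$

\section{The braid group action}

\subsection*{Freeness of the group of twists}

\begin{prop}\label{ping}
If $X$ is an odd spherical object and $1\ne g\in F_0$, then $gX$ is even.
\end{prop}
\textit{Proof}.
All objects in the $F_0$-orbit of $X$ have the same $M^1$, hence the same $\alpha_*$ and $\beta_*$. For such an object $X'$, let $[-\mu-2,\lambda]$ be the smallest interval containing the weights of $H(Y)$. If $X'$ is odd, the weights of its $M^0$ lie strictly between $-\beta_*$ and $\alpha_*$, because $k>2$. In that case
$$(\lambda,\mu)=(\alpha_*,\beta_*),$$
and the extreme parts of $Y$ are $M^1_{\alpha_1}e_0$ and $M^1_{-\beta_1}f_0$. By Proposition~\ref{parity}, it is enough to show that $gX$ is not odd.

We first describe the effect of $y_j^m$, $m\ne0$, on $X'$. Let $h$ be the highest weight of $\Hom^\bullet(P_0(j),X')$, and let $\overline Z$ be the multiplicity space of $S^h$. Recall that $\Hom^\bullet$ and $Y$ are graded by the exponent $s$ of $\nu$. Iterating (\ref{twist}), we find that $X'$ and $y_j^mX'$ lie in a triangle whose third term $X''$ is built from $|m|$ consecutive $\nu$-translates of the first term of (\ref{twist}), up to cohomological shifts.

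The complex $Y$ of $P_0(j)$ has weights $j$ and $j-2$. So the cohomology of $Y$ for $X''$ has weights in $[j-h-2,\,j+h]$. At either end it is built from $|m|$ copies of $\overline Z$, successively shifted in $s$. Only one copy contributes to the largest value of $s$ that occurs, and likewise to the smallest. So the cohomology is non-zero for both of these values. Using Lemma~\ref{bott} to compute $h$, we obtain two rules:
\begin{itemize}
\item[(a)] If $\mu+j>\lambda-j$, then $h=\mu+j$. The element $y_j^m$ changes $\lambda$ to $\mu+2j$ and does not increase $\mu$.
\item[(b)] If $\lambda-j>\mu+j$, then $h=\lambda-j$. The element $y_j^m$ changes $\mu$ to $\lambda-2j$ and does not increase $\lambda$.
\end{itemize}

Put $i=\lfloor(\alpha_*-\beta_*)/2\rfloor$. Write $g$ as an alternating product of non-zero powers of $y_i$ and $y_{i+1}$, and apply these factors to $X$ one at a time. After an application of (a) with $j=i+1$, the hypothesis of (b) holds with $j=i$, and conversely.

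If the first factor is a power of $y_{i+1}$, rule (a) applies to it and gives $\lambda>\alpha_*$. If it is a power of $y_i$ and $\alpha_*-\beta_*=2i+1$, rule (b) applies and gives $\mu>\beta_*$. From then on, every power of $y_{i+1}$ yields $\lambda>\alpha_*$, and every power of $y_i$ yields $\mu>\beta_*$. So $gX$ is not odd in these cases.

It remains to consider a first factor $y_i^m$ when $\alpha_*-\beta_*=2i$. No power of $n$ maps $M^1_{\alpha_1}e_0$ non-trivially to $M^1_{-\beta_1}f_0$. Hence Lemma~\ref{bott} gives
$$h=\alpha_*-i,\qquad\overline Z\cong M^1_{\alpha_1}\oplus M^1_{-\beta_1}.$$
The space $M^0$ of $y_i^mX$ then contains the weight $\alpha_*$, again by looking at extreme values of $s$. So $y_i^mX$ is not odd.

In weight $-\beta_*-2$, the contribution of $X''$ to $H(Y)$ cannot cancel completely against the contribution $M^1_{-\beta_1}$ of $X$. It has larger dimension if $|m|=1$, and it spreads over a longer interval of $s$ if $|m|\ge2$. Thus $y_i^mX$ has $\mu=\beta_*$ and $\lambda\le\alpha_*$. If there is a next factor, rule (a) applies to it and gives $\lambda>\alpha_*$. We then conclude as before. $\quad\square$

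\begin{prop}\label{free}
The action of $F$ on isomorphism classes of objects of $\cC$ is faithful.
\end{prop}
\textit{Proof}.
Write $1\ne g=g_r\cdots g_1$, with non-trivial factors taken alternately from $F_0$ and $F_1$. By symmetry assume $g_1\in F_0$, and apply $g$ to the odd object $P_1$. By Proposition~\ref{ping} and its analogue for $F_1$, each factor changes the parity, while it preserves the multiplicity space $M^\iota$ of the previous parity. Hence both $M^0$ and $M^1$ are non-zero for $gP_1$, and $gP_1\not\cong P_1$. $\quad\square$

\subsection*{Proof of the main theorem}
The group $\mathrm{Br}_4$ acts on $F^4$ by the Hurwitz moves $(v,v')\mapsto(vv'v^{-1},v)$ on adjacent entries. We use the following theorem of Artin~\cite{Ar}; see also~\cite[Corollary 1.8.3, Theorem 1.9]{Bi}.

\begin{thm}\label{artin}
Let $v_1,\dots,v_4\in F$ be conjugate to $x_1,\dots,x_4$ in some order, and suppose $v_1v_2v_3v_4=x_1x_2x_3x_4$. Then a unique braid carries $(v_1,\dots,v_4)$ to $(x_1,\dots,x_4)$.
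\end{thm}

\noindent\textit{Proof of Theorem~\ref{main}}.
Let $(E_1,\dots,E_4)$ be a full exceptional collection in $\wW\cong D(\Sigma_k)$. By Lemma~\ref{lin} and Theorem~\ref{orbit}, each $E_j$ is isomorphic to some $g_jQ_{i_j}$, up to a shift and a power of $\nu$. The element
$$v_j=g_jx_{i_j}g_j^{-1}$$
acts as $T_{E_j}$. By Proposition~\ref{free}, it depends only on $E_j$ up to shift.

Conversely $v_j$ determines $E_j$ up to shift. Indeed it determines $i_j$, and it determines $g_j$ up to right multiplication by a power of $x_{i_j}$. So it determines $E_j$ up to shifts and powers of $\nu$, and $\wW\cap\nu^s\wW=0$ for $s\ne0$.

We have thus embedded the set of full exceptional collections, modulo shifts, into $F^4$. By Proposition~\ref{factor} (i), the embedding takes mutations to Hurwitz moves. It takes $(Q_1,\dots,Q_4)$ to $(x_1,\dots,x_4)$. By Proposition~\ref{factor} (ii) and Proposition~\ref{free},
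$$v_1v_2v_3v_4=x_1x_2x_3x_4 .$$
Abelianizing this equality shows that $(i_1,\dots,i_4)$ is a permutation. By Theorem~\ref{artin}, exactly one braid carries $(E_1,\dots,E_4)$ to $(Q_1,\dots,Q_4)$ up to shifts. $\quad\square$

\end{document}
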